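\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\GG}{\mathbf G}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hc}{H_{\mathrm{cts}}}
\newcommand{\claimend}{\renewcommand\qedsymbol{$\diamond$}}

\title[A short proof of prosolvable rigidity]{A short proof of the prosolvable rigidity of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

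\begin{document}

\begin{abstract}
Jaikin-Zapirain and Morales showed that a surface group is the only member $G$ of its finite or solvable genus with $\cd(G)=2$ and $b_2^{(2)}(G)=0$. They derived this from a criterion that recognises surface groups among RFRS groups by prosolvable Poincar\'e duality. We give a short proof of both results. One mapping cone turns duality into a finite system of linear equations over the group algebra, and we solve that system by expanding in series with respect to an order and to its reverse.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Profinite rigidity}
Free groups and surface groups are basic test cases for the problem of recovering a group from its finite quotients. Here a {\bf surface group} is the fundamental group of a closed connected surface, orientable or not. This note gives a simpler proof of two theorems of Jaikin-Zapirain and Morales \cite[Theorems 1 and 2]{JM}. The first transfers Poincar\'e duality from a completion back to the group. Its terms are defined in Section~\ref{prelim}.

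\begin{thmA}\label{A}
Consider a RFRS group $G$ with $\cd(G)=2$ and a prime $p$. If $G$ has type $\FP_2(\F_p)$, is prosolvable $p$-good, and has a prosolvable completion satisfying two-dimensional Poincar\'e duality at $p$, then $G$ is a surface group.
\end{thmA}

The second is their rigidity theorem.

\begin{thmA}\label{B}
A finitely generated group $G$ with $\cd(G)=2$ and $b_2^{(2)}(G)=0$ is isomorphic to a given surface group $S$ in each of the following cases:
\begin{enumerate}
\item the finite quotients of $G$ and $S$ coincide, and $G$ is residually finite;
\item the finite solvable quotients of $G$ and $S$ coincide, and $G$ is residually-(finite solvable).
\end{enumerate}
\end{thmA}

Apart from textbook algebra, our proof of Theorem~\ref{A} quotes only the classification of two-dimensional Poincar\'e duality groups (Theorem~\ref{bowditch}). To deduce Theorem~\ref{B} we quote three further published results, listed in Theorem~\ref{inputs}. All four are also inputs to \cite{JM}. We use no statement proved in \cite{JM}.

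The title of a recent preprint of Goel \cite{Goe26} announces that closed surface groups are determined by their finite quotients, which would contain case (1) of Theorem~\ref{B}. We know that preprint only through a citation and cannot compare the proofs. Our comparisons, and our numbering for \cite{JM}, refer to its arXiv version of December 2023.

\subsection{More details on the method}
Put $k=\F_p$. As in \cite{JM}, the aim is to kill the kernel $Y$ of a map from $H^2(G;k[G])$ onto a one-dimensional module. We keep the outline of that paper: $Y$ has no suitable finite quotients, it is the cokernel of a map between projective modules of equal rank, and such a map must be invertible. The first step (Claim~\ref{noquotient}) is the argument of \cite[Claim 3.5]{JM}. The other two are where the proof changes.

{\bf Presenting the kernel:} In \cite{JM} this step uses Stallings' theorem on ends, completions of modules, comparisons of Tor and Ext over $k[G]$ and its completion, and mod-$p$ $L^2$-Betti numbers. We read the presentation off the mapping cone of the duality map, a device familiar from surgery theory. The cone has four terms, and its two ends split off by the same argument and its dual. The only information needed about finite quotients is that the groups $H^2(N;k)$ have largest dimension one (Theorem~\ref{criterion}). In particular, Theorem~\ref{B} no longer requires a proof of goodness.

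{\bf Inverting the presentation:} Here \cite{JM} quotes a theorem of Jaikin-Zapirain \cite[Theorem 4.3]{Jai23}, in a form that involves the universal division ring of fractions of $k[G]$ from \cite{Jai21}. We prove the case that is needed (Corollary~\ref{projective}) from scratch. A linear system that is uniquely solvable over certain virtually abelian quotients of $G$ has a solution in series with well-ordered support. That solution does not depend on the order. Reversing the order therefore shows that its support is finite.

The ingredients of this second step have a history. Series whose support is finite over each point of a quotient were used by Eizenbud and Lichtman \cite{EiL87} for residually torsion-free nilpotent groups. Sikorav \cite{Sik} applied them to detect invertibility over Novikov rings of such groups in virtually abelian quotients, and his argument is the closest precedent for ours. The action of a group algebra on series for a one-sided order is due to Dubrovin \cite{Dub87}. For RFRS groups, Kielak \cite{Kie20} and Okun and Schreve \cite{OS} expand elements of the Linnell division ring in series after passing to finite-index subgroups. They start from the existence of that ring, whereas Lemma~\ref{division} checks directly that a ring of series is a division ring.

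\section{Preliminaries}\label{prelim}

Throughout, $k=\F_p$. We write $\NN(G)$ for the set of normal subgroups $N$ of $G$ with $G/N$ finite and solvable. For a right $k[G]$-module $X$ we put $X_N=X\otimes_{k[G]}k[G/N]$. This is the largest quotient of $X$ on which $N$ acts trivially. A homomorphism $\alpha$ induces a map $\alpha_N$ on these quotients.

\subsection{Poincar\'e duality and goodness}
Let $\GG=\varprojlim_{N\in\NN(G)}G/N$ be the prosolvable completion of $G$. The group $G$ is {\bf prosolvable $p$-good} if $\Hc^*(\GG;W)\to H^*(G;W)$ is bijective for each finite discrete $k[[\GG]]$-module $W$. The group $\GG$ satisfies {\bf two-dimensional Poincar\'e duality at $p$} if it has type $\FP_2(k)$, $\cd_p(\GG)=2$, $\Hc^1(\GG;k[[\GG]])=0$ and $\dim_k\Hc^2(\GG;k[[\GG]])=1$. We shall use only the last of these conditions.

\begin{thm}[\cite{Bow04}]\label{bowditch}
Let $G$ have type $\FP_2(k)$ and $\cd(G)=2$. If $H^1(G;k[G])=0$ and $\dim_kH^2(G;k[G])=1$, then $G$ is a surface group.
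\end{thm}

Bowditch's theorem extends the integral result of Eckmann, Linnell and M\"uller \cite{EM80,EL83}. It gives a surface subgroup of finite index, and a torsion-free group with such a subgroup is itself a surface group \cite{Ker83}.

\subsection{RFRS groups and their orders}\label{orders}
A group $G$ is {\bf RFRS} if it has finite-index normal subgroups $G=H_0\geq H_1\geq\cdots$ with trivial intersection such that $H_{j+1}$ contains $K_j$, the kernel of the map from $H_j$ to its largest torsion-free abelian quotient. For the rest of Section~\ref{prelim}, $G$ is a finitely generated group with such a chain. Put $K_{-1}=G$ and $Q_j=G/K_j$. Then
\[
K_j\leq K_{j-1}\leq H_j,\qquad \bigcap_jK_j=1,\qquad H_j\in\NN(G),
\]
and $H_j/K_j$ is a finitely generated free abelian subgroup of finite index in $Q_j$.

Choose an order on each free abelian group $K_{l-1}/K_l$. Call an element of $K_{l-1}\setminus K_l$ positive if its image in $K_{l-1}/K_l$ is positive. For distinct cosets, declare $gK_j<hK_j$ if $g^{-1}h$ is positive. This totally orders each $Q_j$, and:
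\begin{itemize}
\item the projections $Q_{j+1}\to Q_j$ are weakly increasing;
\item the order on $Q_j$ is preserved by left multiplication by $G$ and by right multiplication by $H_j$.
\end{itemize}
The last assertion holds because $[H_j,K_{l-1}]\leq[H_l,H_l]\leq K_l$ for $l\leq j$. Reversing all the chosen orders reverses the order of every $Q_j$.

\subsection{A division ring of series}\label{series}
We use Neumann's lemma \cite{Neu49} for well-ordered subsets $X,X'$ of an ordered abelian group. It says that $XX'$ is well-ordered and that each of its elements has finitely many factorisations $xx'$. If moreover $X$ consists of positive elements, then $\bigcup_rX^r$ is well-ordered and each element lies in finitely many $X^r$. In particular, the functions $H_j/K_j\to k$ with well-ordered support form a field $F_j$ under convolution.

Call a function $G\to k$ {\bf $j$-admissible} if its support meets each coset of $K_j$ in a finite set and has well-ordered image in $Q_j$. Such a function is also $(j+1)$-admissible. By Neumann's lemma, the $j$-admissible functions supported in $H_j$ form a ring $\Lambda_j$. Summation over cosets of $K_j$ is a ring homomorphism $\Lambda_j\to F_j$.

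Let $R_j$ be the set of matrices $T\colon G\times G\to k$ whose columns $T(\cdot,h)$ are $j$-admissible and which satisfy
\[
T(gu,hu)=T(g,h)\qquad\text{for all }u\in H_j.
\]
If $t_1,\dots,t_d$ is a transversal of $H_j$ in $G$, then
\[
T\longmapsto\Big(\sum_{u\in H_j}T(t_au,t_b)\,u\Big)_{a,b}
\]
is a bijection $R_j\to M_d(\Lambda_j)$. Under it, the product of $M_d(\Lambda_j)$ becomes the usual product of $G\times G$ matrices, each entry of which is a finite sum. Hence $R_0\subseteq R_1\subseteq\cdots$ is a chain of rings. We embed $k[G]$ in $R_0$ by sending $a$ to the matrix $(a(gh^{-1}))_{g,h}$ of left multiplication by $a$.

The same construction for $Q_j$ gives a ring $\overline R_j\cong M_d(F_j)$ of $Q_j\times Q_j$ matrices containing $k[Q_j]$. It is the endomorphism ring of the $d$-dimensional right $F_j$-space $W_j$ of functions $Q_j\to k$ with well-ordered support. The map $\Lambda_j\to F_j$ induces a ring homomorphism
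\[
\pi_j\colon R_j\to\overline R_j,\qquad \pi_j(T)(gK_j,hK_j)=\sum_{u\in K_j}T(gu,h),
\]
which extends $k[G]\to k[Q_j]$. For $0\neq f\in W_j$ put $v(f)=\min\supp f$.

\begin{lem}\label{ore}
The ring $k[Q_j]$ is an Ore domain, and its division ring of fractions $D_j$ embeds in $\overline R_j$. For each nonzero $x\in D_j$ there is a bijection $\lambda_x$ of $Q_j$ such that $v(xf)=\lambda_x(v(f))$ for all nonzero $f\in W_j$.
\end{lem}

\begin{proof}
For $0\neq a\in k[Q_j]$ put $\lambda_a(q)=\min_{s\in\supp a}sq$. This map is strictly increasing. It is onto because it sends $\max_{s\in\supp a}s^{-1}q$ to $q$. Exactly one pair in $\supp a\times\supp f$ has product $\lambda_a(v(f))$, and all other products are larger. So $af\neq0$ and $v(af)=\lambda_a(v(f))$.

Thus $a$ acts injectively on the finite-dimensional space $W_j$ and is invertible in $\overline R_j$. In particular $k[Q_j]$ is a domain. It is Noetherian, being a finitely generated module over $k[H_j/K_j]$ on either side, and so it is an Ore domain. Its fractions $x=ab^{-1}$ lie in $\overline R_j$, and we take $\lambda_x=\lambda_a\lambda_b^{-1}$.
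\end{proof}

Call $U\in R_j$ {\bf raising} if $U(g,h)\neq0$ implies $gK_j>hK_j$.

\begin{lem}\label{raising}
If $U\in R_j$ is raising, then $1-U$ is invertible in $R_j$.
\end{lem}

\begin{proof}
The definition also makes sense for a matrix in $M_r(\Lambda_j)$ indexed by $r$ of the cosets $t_aH_j$, and we induct on $r$. If $r=1$, the support of $U\in\Lambda_j$ has positive image in $H_j/K_j$. By Neumann's lemma, $\sum_{n\geq0}U^n$ lies in $\Lambda_j$ and inverts $1-U$. If $r>1$, write $U=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with $a$ of size one. Then $1-a$ is invertible, and its Schur complement in $1-U$ is $1-U'$ with $U'=e+c(\sum_{n\geq0}a^n)b$. The matrix $U'$ is raising by transitivity of the order, so the induction applies.
\end{proof}

\begin{lem}\label{division}
The set
\[
\LL=\Big\{T\in\bigcup_jR_j\ :\ \pi_i(T)\in D_i\text{ for all large }i\Big\}
\]
is a division ring containing $k[G]$.
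\end{lem}

\begin{proof}
Clearly $\LL$ is a ring containing $k[G]$. Take $0\neq T\in\LL$, say $T\in R_j$. It is enough to invert $T$ in some $R_i$, since then $\pi_l(T^{-1})=\pi_l(T)^{-1}\in D_l$ for large $l$.

If column $h$ of $T$ is nonzero, let $Z_h$ be the part of its support that lies in the lowest coset of $K_j$. The sets $Z_h$ are finite, and $Z_{hu}=Z_hu$ for $u\in H_j$. So there are finitely many of them up to right translation. Choose $i\geq j$ such that $\pi_i(T)\in D_i$ and every $Z_h$ maps injectively to $Q_i$. Let $\lambda(h)$ be the element of $Z_h$ with lowest image in $Q_i$. Then
\begin{equation}\label{leading}
T(g,h)\neq0\text{ and }g\neq\lambda(h)\quad\Longrightarrow\quad gK_i>\lambda(h)K_i .
\end{equation}
Hence column $hK_i$ of $\pi_i(T)$ is nonzero, and its support begins at $\lambda(h)K_i$.

So $\pi_i(T)$ is a nonzero element of $D_i$. By Lemma~\ref{ore}, no column of $T$ is zero and $\lambda$ induces a bijection of $Q_i$. Also $\lambda(hu)=\lambda(h)u$ for $u\in H_i$. Taking $u\in K_i$ shows that $\lambda$ is a bijection of $G$.

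Let $T_0$ be the matrix that keeps only the entries of $T$ in the positions $(\lambda(h),h)$. It is $H_i$-invariant and has exactly one nonzero entry in each row and column, so it is a unit of $R_i$. By \eqref{leading}, $TT_0^{-1}=1-U$ with $U\in R_i$ raising. Lemma~\ref{raising} finishes the proof.
\end{proof}

\subsection{Linear equations over the group algebra}

\begin{pro}\label{system}
Let $Ax=b$ be a finite system of linear equations over $k[G]$. If it has exactly one solution over each $k[Q_i]$, then it has exactly one solution over $k[G]$.
\end{pro}

\begin{proof}
Uniqueness holds because $k[G]$ embeds in $\prod_ik[Q_i]$. Let $x_i$ be the solution over $k[Q_i]$. It is also the only solution over $D_i$, since clearing denominators on the right would turn a nonzero kernel vector of $A$ over $D_i$ into one over $k[Q_i]$.

The system has a solution $x$ over the division ring $\LL$. Otherwise some row $y$ over $\LL$ would satisfy $yA=0$ and $yb=1$, and for large $i$ we would get $1=\pi_i(y)Ax_i=0$. By uniqueness, $\pi_i(x)=x_i$ for large $i$.

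Each coordinate of $x$ is a $G\times G$ matrix. Taking the columns indexed by $1\in G$ gives a vector-valued function $f(g)=x(g,1)$ with $Af=b$, whose coordinates are $j$-admissible for some $j$. Fix $g\in G$. The set $gK_j\cap\supp f$ is finite, so $gK_i\cap\supp f\subseteq\{g\}$ for large $i$. Therefore
\[
f(g)=x_i(gK_i)\qquad\text{for all large }i.
\]
The right-hand side does not involve the orders. So the same construction with all orders reversed produces the same $f$. For large $j$, the image of $\supp f$ in $Q_j$ is thus well-ordered both by the order and by its reverse, and hence is finite. The fibres are finite too, so $f$ is a solution over $k[G]$.
\end{proof}

The next statement is a version of \cite[Theorem 4.3]{Jai23}.

\begin{cor}\label{projective}
Let $\alpha\colon E_1\to E_0$ be a map of finitely generated projective right $k[G]$-modules. If $\alpha_N$ is bijective for all $N\in\NN(G)$, then $\alpha$ is bijective.
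\end{cor}

\begin{proof}
Let $X\neq0$ be a finitely generated right $k[Q_j]$-module. It is finitely generated over the Laurent polynomial ring $k[H_j/K_j]$, so it has a simple quotient over that ring. By the Nullstellensatz this quotient is a finite field. If $m$ is the order of its multiplicative group, then $N=H_j^mK_j\in\NN(G)$ acts trivially on it. Hence $X_N\neq0$.

Applied to the cokernel, this observation shows that $\alpha\otimes k[Q_j]$ is onto, and so splits. Its kernel $X$ is then finitely generated, with $X_N=\ker\alpha_N=0$ for the subgroups $N$ above. Thus $\alpha\otimes k[Q_j]$ is bijective for every $j$.

Write $E_1=e\,k[G]^n$ for an idempotent matrix $e$, and realise $E_0$ as a direct summand of a free module of finite rank. Then $\alpha\circ e$ is given by a matrix $A$. For $b\in E_0$, the system $Ax=b$, $(1-e)x=0$ has exactly one solution over each $k[Q_j]$. By Proposition~\ref{system}, $b$ has exactly one preimage under $\alpha$.
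\end{proof}

\section{The proof of Theorem \ref{A}}

We prove the following criterion. Its hypothesis is implicit in \cite[Section 6]{JM}, where it is converted into the hypotheses of Theorem~\ref{A} by means of Demushkin groups. We use it directly.

\begin{thm}\label{criterion}
Let $G$ be a RFRS group of type $\FP_2(k)$ with $\cd(G)=2$. If
\[
\sup_{N\in\NN(G)}\dim_kH^2(N;k)=1,
\]
then $G$ is a surface group.
\end{thm}

\begin{proof}
The group $G$ is finitely generated, and there is a resolution
\[
0\longrightarrow P_2\longrightarrow P_1\longrightarrow P_0\overset{\varepsilon}{\longrightarrow}k\longrightarrow0
\]
by finitely generated projective left $k[G]$-modules. A star will denote $\Hom_{k[G]}(-,k[G])$. Put
\[
M=H^2(G;k[G])=\coker(P_1^*\to P_2^*).
\]
Right exactness of the tensor product and Shapiro's lemma give
\begin{equation}\label{shapiro}
M_N\cong H^2(G;k[G/N])\cong H^2(N;k)\qquad(N\in\NN(G)).
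\end{equation}
So $M$ maps onto a one-dimensional right module $\omega$. Let $Y$ be the kernel.

Give $P'_n=\omega\otimes_kP_n$ the right action $(c\otimes x)g=cg\otimes g^{-1}x$. Then $P'$ is a resolution of $\omega$ by finitely generated projective modules. The map $M\to\omega$ lifts to a chain map $\varphi$ with components $\varphi_n\colon P_{2-n}^*\to P'_n$. Its mapping cone $C$ is
\[
0\longrightarrow P_0^*\overset{\partial_3}{\longrightarrow}P'_2\oplus P_1^*\overset{\partial_2}{\longrightarrow}P'_1\oplus P_2^*\overset{\partial_1}{\longrightarrow}P'_0\longrightarrow0 .
\]
The long exact sequence of the cone gives
\[
H_0(C)=0,\qquad H_1(C)\cong Y,\qquad H_2(C)\cong H^1(G;k[G]).
\]

\begin{claim}\label{split}
The map $\partial_1$ is a split surjection and $\partial_3$ is a split injection.
\end{claim}

\begin{proof}
The first assertion holds because $H_0(C)=0$ and $P'_0$ is projective. For the second, consider the dual chain map $\varphi^*$, with components $(P'_{2-n})^*\to P_n$. It goes from a complex of projectives to a resolution of $k$. If $\varepsilon\varphi_2^*$ were zero, then $\varphi^*$ would be null-homotopic. Dualising, $\varphi$ would be null-homotopic too, although it induces the nonzero map $M\to\omega$. Hence $\varepsilon\varphi_2^*$ maps onto $k$. As $P_1$ maps onto $\ker\varepsilon$, the map $\partial_3^*\colon(P'_2)^*\oplus P_1\to P_0$ is onto. It splits, and so does its dual $\partial_3$.
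\claimend
\end{proof}

Thus $E_1=\coker\partial_3$ and $E_0=\ker\partial_1$ are finitely generated projective modules, and $\partial_2$ induces a map $\alpha\colon E_1\to E_0$ with
\[
\ker\alpha\cong H^1(G;k[G]),\qquad\coker\alpha\cong Y.
\]

\begin{claim}\label{noquotient}
We have $Y_N=0$ for all $N\in\NN(G)$.
\end{claim}

\begin{proof}
The module $Y$ is finitely generated, so $Y_N$ is finite. Dividing $M$ by the kernel of $Y\to Y_N$ gives an extension
\[
0\longrightarrow Y_N\longrightarrow\overline M\longrightarrow\omega\longrightarrow0.
\]
The group $G$ acts on each end through a finite solvable group. The automorphisms of $\overline M$ that are trivial on both ends form an abelian $p$-group. So the kernel $N'$ of the action of $G$ on $\overline M$ belongs to $\NN(G)$. By \eqref{shapiro}, $\dim\overline M\leq\dim M_{N'}\leq1$, and therefore $Y_N=0$.
\claimend
\end{proof}

\begin{claim}\label{bijective}
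The map $\alpha_N$ is bijective for all $N\in\NN(G)$.
\end{claim}

\begin{proof}
Bijectivity passes from $N$ to any larger normal subgroup, so we may assume that $N$ acts trivially on $\omega$. Let $r_n$ be the dimension of the space of $N$-coinvariants of $P_n$. Then $(P'_n)_N$ has dimension $r_n$. So does
\[
(P_n^*)_N\cong\Hom_{k[G]}(P_n,k[G/N])\cong\Hom_{k[N]}(P_n,k).
\]
By Claim~\ref{split}, both $(E_1)_N$ and $(E_0)_N$ have dimension $r_1+r_2-r_0$. By Claim~\ref{noquotient}, $\alpha_N$ is onto.
\claimend
\end{proof}

Corollary~\ref{projective} now shows that $\alpha$ is bijective. Hence $H^1(G;k[G])=0$ and $H^2(G;k[G])\cong\omega$, and Theorem~\ref{bowditch} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $G$ is finitely generated, $\NN(G)$ is countable and the groups $\Hc^1(\GG;k[G/N])$ are finite. So $\Hc^2$ commutes with the inverse limit of the coefficients $k[G/N]$ \cite[Corollary 2.7.6]{NSW08}. With $M=H^2(G;k[G])$, goodness and \eqref{shapiro} give
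\[
\Hc^2(\GG;k[[\GG]])\cong\varprojlim_NH^2(G;k[G/N])\cong\varprojlim_NM_N .
\]
The spaces $M_N\cong H^2(N;k)$ are finite and the maps between them are onto. As their limit is one-dimensional, their largest dimension is one. Now apply Theorem~\ref{criterion}.
\end{proof}

\begin{rem*}
The proof also gives the refinement \cite[Theorem 3.1]{JM}. Suppose that all $G/H_j$ lie in a pseudovariety $\mathcal V$ of finite solvable groups. Corollary~\ref{projective} tests only subgroups $N$ with $G/N$ abelian-by-$\mathcal V$. Intersecting with the kernel of the action on $\omega$ preserves this property, and Claim~\ref{noquotient} adds one $p$-group. Hence Theorems~\ref{A} and~\ref{criterion} remain true with finite solvable groups replaced by finite ($p$-group)-by-(abelian-by-$\mathcal V$) groups.
\end{rem*}

\section{The proof of Theorem \ref{B}}

We write $b_i$ for rational Betti numbers and use the following published results.

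\begin{thm}\label{inputs}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item[(a)] \textup{(Jaikin-Zapirain \cite[Theorem 1.1 and Proposition 4.1]{Jai23})} If $G$ satisfies condition (1) or (2) of Theorem~\ref{B} for a surface group $S$ with $\chi(S)<0$, then $G$ is RFRS.
\item[(b)] \textup{(Jaikin-Zapirain and Linton \cite[Theorem 1.2]{JL25})} If $G$ is locally indicable, $\cd(G)=2$ and $b_2^{(2)}(G)=0$, then $G$ has type $\FP_2(\Z)$.
\item[(c)] \textup{(L\"uck \cite{Luc94})} If $G$ has type $\FP_\infty(\Z)$ and $(H_j)$ is a descending chain of finite-index normal subgroups with trivial intersection, then $b_2(H_j)/|G:H_j|\to b_2^{(2)}(G)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
In both cases $G$ and $S$ have isomorphic prosolvable completions \cite[Section 3.2]{RZ10}. An isomorphism matches each $N\in\NN(G)$ with some $N^S\in\NN(S)$ of the same index. The groups $N$ and $N^S$ have isomorphic prosolvable completions, and hence isomorphic abelianisations. In particular $G$ and $S$ have the same abelianisation. A closed surface is determined by its first integral homology, so it suffices to show that $G$ is a surface group.

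If $\chi(S)\geq0$, then $S$ is virtually abelian. So is $G$, which embeds in the profinite or prosolvable completion of $S$. Since $\cd(G)=2$, the group $G$ is torsion-free and virtually $\Z^2$, and thus a surface group.

Assume that $\chi(S)<0$. By (a), $G$ is RFRS. The series $(K_j)$ of Section~\ref{orders} shows that it is locally indicable. By (b) and $\cd(G)=2$, the trivial module $\Z$ has a finite resolution by finitely generated projective $\Z[G]$-modules. So the Euler characteristic of a finite-index subgroup can be computed over any field, and it is multiplicative in the index \cite[Chapter IX, Section 6]{Bro82}. For the RFRS chain $(H_j)$ we have $b_1(H_j)=b_1(H_j^S)$, and therefore
\[
\chi(G)-\chi(S)=\frac{b_2(H_j)-b_2(H_j^S)}{|G:H_j|}.
\]
Since $b_2(H_j^S)\leq1$, the right-hand side tends to $b_2^{(2)}(G)=0$ by (c). Thus $\chi(G)=\chi(S)$, and so $\chi(N)=\chi(N^S)$ for all $N\in\NN(G)$. The mod-$2$ Betti numbers of $N$ and $N^S$ agree in degrees $0$ and $1$, whence
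\[
\dim_{\F_2}H^2(N;\F_2)=\dim_{\F_2}H^2(N^S;\F_2)=1 .
\]
Theorem~\ref{criterion} with $p=2$ shows that $G$ is a surface group.
\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[Bow04]{Bow04} B. H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. \textbf{576} (2004), 11--62.

\bibitem[Bro82]{Bro82} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Dub87]{Dub87} N. I. Dubrovin, \emph{Invertibility of the group ring of a right-ordered group over a division ring}, Mat. Zametki \textbf{42} (1987), 508--518.

\bibitem[EL83]{EL83} B. Eckmann and P. Linnell, \emph{Poincar\'e duality groups of dimension two, II}, Comment. Math. Helv. \textbf{58} (1983), 111--114.

\bibitem[EM80]{EM80} B. Eckmann and H. M\"uller, \emph{Poincar\'e duality groups of dimension two}, Comment. Math. Helv. \textbf{55} (1980), 510--520.

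\bibitem[EiL87]{EiL87} A. Eizenbud and A. I. Lichtman, \emph{On embedding of group rings of residually torsion free nilpotent groups into skew fields}, Trans. Amer. Math. Soc. \textbf{299} (1987), 373--386.

\bibitem[Goe26]{Goe26} Goel, \emph{Finite quotients determine every closed surface group}, preprint, Hexagon 2612.04105v1 (2026); as cited in \emph{Grothendieck pairs, profinite rigidity and splitting epimorphisms}, arXiv:2612.37872.

\bibitem[Jai21]{Jai21} A. Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. (N.S.) \textbf{27} (2021), article 74.

\bibitem[Jai23]{Jai23} A. Jaikin-Zapirain, \emph{The finite and soluble genus of finitely generated free and surface groups}, Res. Math. Sci. \textbf{10} (2023).

\bibitem[JL25]{JL25} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025); arXiv:2303.05976.

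\bibitem[JM25]{JM} A. Jaikin-Zapirain and I. Morales, \emph{Prosolvable rigidity of surface groups}, Selecta Math. (N.S.) \textbf{31} (2025), article 86; arXiv:2312.12293.

\bibitem[Ker83]{Ker83} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem[Kie20]{Kie20} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem[L\"uc94]{Luc94} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Neu49]{Neu49} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

\bibitem[OS24]{OS} B. Okun and K. Schreve, \emph{Orders and fibering}, arXiv:2403.16102.

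\bibitem[RZ10]{RZ10} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[Sik19]{Sik} J.-C. Sikorav, \emph{Fibered cohomology classes in dimension three, twisted Alexander polynomials and Novikov homology}, arXiv:1911.03251.

\end{thebibliography}

\end{document}
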